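# Free Banach lattices do not determine their generating spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the isomorphism problem for free Banach lattices: there are non-isomorphic real Banach spaces $E$ and $F$ such that $\mathrm{FBL}[E]$ and $\mathrm{FBL}[F]$ are lattice isomorphic. The spaces can be taken separable and reflexive, and the same examples work for all free $p$-convex Banach lattices with $1\le p<\infty$. For $1<p<\infty$ we also solve the isometric problem, by constructing non-isomorphic spaces whose free $p$-convex Banach lattices are lattice isometric. In contrast, if $E$ has the Radon–Nikodým property and $1\le p<\infty$, then $\mathrm{FBL}^{(p)}[E]$ determines $E$ isometrically.

## 1. Introduction

All spaces are real. Unless stated otherwise, $1\le p<\infty$ and $p'$ is the conjugate exponent. For a finite family $(x_j^*)$ in $E^*$ and a positively homogeneous function $f:E^*\to\mathbb R$, put

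$$
w_p(x_j^*)=\sup_{x\in B_E}\Big(\sum_j|x_j^*(x)|^p\Big)^{1/p},\qquad
\|f\|_{(p)}=\sup_{w_p(x_j^*)\le1}\Big(\sum_j|f(x_j^*)|^p\Big)^{1/p}.
$$

The functions with $\|f\|_{(p)}<\infty$ form a Banach lattice under the pointwise order. The *free $p$-convex Banach lattice* $\mathrm{FBL}^{(p)}[E]$ is its closed sublattice generated by the evaluations $\delta_x(x^*)=x^*(x)$, $x\in E$ [1, 8]. The map $\delta$ is a linear isometry. The *free Banach lattice* over $E$ is $\mathrm{FBL}[E]=\mathrm{FBL}^{(1)}[E]$.

Isomorphic spaces generate lattice isomorphic free lattices, and isometric spaces generate lattice isometric ones. The converse questions were studied by Oikhberg, Taylor, Tradacete and Troitsky [12, Section 10]. The first is also posed, for $p=1$, in [5, Section 4].

* **Isomorphism problem.** If $\mathrm{FBL}^{(p)}[E]$ and $\mathrm{FBL}^{(p)}[F]$ are lattice isomorphic, must $E$ and $F$ be isomorphic?
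* **Isometric problem.** If they are lattice isometric, must $E$ and $F$ be isometric?

### Previous results

It is proved in [12] that if $E^*$ and $F^*$ are smooth, then every surjective lattice isometry is induced by a linear isometry of $E$ onto $F$. That paper also distinguishes the free lattices of various sufficiently different spaces.

Counterexamples were known for three related constructions:

* For $p=\infty$, infinite-dimensional spaces with monotone finite-dimensional decompositions all generate lattice isometric free lattices [12].
* Over the complex field, de Hevia and Tradacete [7] obtained examples from spaces not isomorphic to their conjugates. Such a space and its conjugate are isometric as real spaces.
* Laustsen and Tradacete [9] gave examples for the larger lattice of all functions with $\|f\|_{(p)}<\infty$.

To our knowledge, both problems were open for real spaces and every finite $p$.

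### New results

Call two Banach lattices *$C$-lattice isomorphic* if there is a lattice isomorphism $T$ between them with $\|T\|\|T^{-1}\|\le C$.

**Theorem A.** *There are pairs $E,F$ of non-isomorphic separable Banach spaces of each of the following kinds. Each pair works for all $1\le p<\infty$.*

1. *The lattices $\mathrm{FBL}^{(p)}[E]$ and $\mathrm{FBL}^{(p)}[F]$ are lattice isomorphic, $E$ is a Banach lattice, and $F$ is not isomorphic to a complemented subspace of any Banach lattice.*
2. *The spaces $E$ and $F$ are reflexive, and the two free lattices are $(1+\varepsilon)$-lattice isomorphic, where $\varepsilon>0$ is prescribed in advance.*
3. *The two free lattices are $(1+\varepsilon)$-lattice isomorphic for every $\varepsilon>0$.*

**Theorem B.** *There are separable Banach spaces $E$ and $F$ such that $\mathrm{FBL}^{(p)}[E]$ and $\mathrm{FBL}^{(p)}[F]$ are lattice isometric for every $1<p<\infty$, the space $E$ is isomorphic to $L_1[0,1]$, and $F$ is not isomorphic to a complemented subspace of $L_1[0,1]$.*

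**Theorem C.** *Let $1\le p<\infty$. Suppose that the points of $E$ which are extreme in $B_{E^{**}}$ span a dense subspace of $E$. Let $F$ be any Banach space. Then every surjective lattice isometry $T:\mathrm{FBL}^{(p)}[E]\to\mathrm{FBL}^{(p)}[F]$ has the form $Tf=f\circ U^*$ for a surjective linear isometry $U:E\to F$.*

*The hypothesis holds if $E$ has the Radon–Nikodým property, in particular if $E$ is reflexive. It also holds if $E^*$ is smooth.*

Thus the isomorphism problem has a negative answer for every $p$, and the isometric problem has a negative answer for every $p>1$. We do not settle the isometric problem for $p=1$ outside the class covered by Theorem C. Theorem A(3) shows that its almost isometric version fails.

### Method

Our strategy resembles one that Bilokopytov [3] used to study order continuity: realize a lattice homomorphism as a composition operator, translate the question into one about its symbol, and obtain examples by constructing symbols. For free lattices, the representation by composition operators appears in [12].

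The symbols constructed here are nonlinear bijections between dual spaces. In Theorem A the symbol is a shear that untwists a twisted sum. In Theorem B it is built from Pitman's path transformation, and it changes the signs of a function while keeping its modulus.

## 2. Symbols

By homogeneity,

$$\Big(\sum_j|f(x_j^*)|^p\Big)^{1/p}\le\|f\|_{(p)}\,w_p(x_j^*).\tag{1}$$

In particular, $|f(x^*)|\le\|f\|_{(p)}\|x^*\|$. Hence every element of $\mathrm{FBL}^{(p)}[E]$ is weak\* continuous on bounded sets.

If $w_p(x_j^*)\le1$ and $(a_j)$ is a nonnegative vector in the unit ball of $\ell_{p'}$, then $w_1(a_jx_j^*)\le1$. Therefore $\sum a_j|f(x_j^*)|\le\|f\|_{(1)}$. It follows that

$$\|f\|_{(p)}\le\|f\|_{(1)}\qquad\text{and}\qquad \mathrm{FBL}[E]\subset\mathrm{FBL}^{(p)}[E].\tag{2}$$

**Lemma 1.**

(a) *Every lattice homomorphism $T:\mathrm{FBL}^{(p)}[E]\to\mathrm{FBL}^{(p)}[F]$ has the form $Tf=f\circ\Phi$ for a unique map $\Phi:F^*\to E^*$, called its symbol. The symbol is positively homogeneous and, with $C=\|T\|$, satisfies*

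$$w_p(\Phi y_j^*)\le C\,w_p(y_j^*)\quad\text{for all finite families }(y_j^*).\tag{3}$$

(b) *Conversely, let $\Phi:F^*\to E^*$ be positively homogeneous and satisfy (3). Suppose that $\delta_x\circ\Phi\in\mathrm{FBL}^{(p)}[F]$ for all $x$ in a set with dense span in $E$. Then $\Phi$ is the symbol of a lattice homomorphism of norm at most $C$. This applies in particular to the adjoint of any bounded operator $E\to F$.*

(c) *Let $T_n:\mathrm{FBL}^{(p)}[E_n]\to\mathrm{FBL}^{(p)}[F_n]$ be lattice isomorphisms with $\|T_n\|,\|T_n^{-1}\|\le C$. Put $E=(\bigoplus E_n)_{\ell_1}$ and $F=(\bigoplus F_n)_{\ell_1}$. Then there is a lattice isomorphism $T:\mathrm{FBL}^{(p)}[E]\to\mathrm{FBL}^{(p)}[F]$ with $\|T\|,\|T^{-1}\|\le C$.*

*Proof.* (a) The only possible choice is $(\Phi y^*)(x)=(T\delta_x)(y^*)$. This map is positively homogeneous, and (1) gives (3). The continuous lattice homomorphisms $f\mapsto(Tf)(y^*)$ and $f\mapsto f(\Phi y^*)$ agree on the generators, so they are equal.

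(b) Composition with $\Phi$ preserves the linear and lattice operations, and $\|f\circ\Phi\|_{(p)}\le C\|f\|_{(p)}$. The functions $f\in\mathrm{FBL}^{(p)}[E]$ with $f\circ\Phi\in\mathrm{FBL}^{(p)}[F]$ therefore form a closed sublattice. This sublattice contains every $\delta_x$.

(c) Let $\Phi_n$ be the symbol of $T_n$, and let $\Phi$ act on $F^*=(\bigoplus F_n^*)_{\ell_\infty}$ by $\Phi_n$ in the $n$th coordinate. The value of $w_p$ on a family in $F^*$ is the supremum of its values on the coordinate families, and likewise in $E^*$. Hence $\Phi$ maps into $E^*$ and satisfies (3).

For $x\in E_n$ we have $\delta_x\circ\Phi=(T_n\delta_x)\circ\iota_n^*\in\mathrm{FBL}^{(p)}[F]$, where $\iota_n:F_n\to F$ is the inclusion. So (b) applies to $\Phi$. By uniqueness of symbols, $T_n^{-1}$ has symbol $\Phi_n^{-1}$, and the same argument applies to $\Phi^{-1}$. ∎

## 3. The isomorphism problem

Let $Y$ be a Banach space, let $H=\mathrm{FBL}[Y]/\delta(Y)$, and let $\pi:\mathrm{FBL}[Y]\to H$ be the quotient map. For a Banach space $Q$ and a bounded operator $u:Q\to H$, form the usual pull-back

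$$Z_u=\{(f,q)\in\mathrm{FBL}[Y]\oplus_1Q:\ \pi f=uq\}.$$

The map $Jy=(\delta_y,0)$ embeds $Y$ isometrically into $Z_u$. Its range is the kernel of the surjection $(f,q)\mapsto q$ onto $Q$. For $t>0$, the map $(f,q)\mapsto(f,q/t)$ is an isomorphism of $Z_u$ onto $Z_{tu}$.

Although $J(Y)$ need not be complemented, the free lattice does not distinguish $Z_u$ from the direct sum.

**Proposition 2.** *There is a lattice isomorphism $T:\mathrm{FBL}^{(p)}[Z_u]\to\mathrm{FBL}^{(p)}[Y\oplus_1Q]$ with $\|T\|\le1$ and $\|T^{-1}\|\le1+2\|u\|$.*

*Proof.* Define $\Phi:Y^*\oplus_\infty Q^*\to Z_u^*$ by

$$\Phi(y^*,q^*)(f,q)=f(y^*)+q^*(q).$$

In the other direction, define $\Psi z^*=(y^*,q^*)$ by

$$y^*=J^*z^*,\qquad q^*(q)=z^*(f,q)-f(y^*),$$

where $f$ is any element with $(f,q)\in Z_u$. Two choices of $f$ differ by some $\delta_y$, and $z^*(\delta_y,0)=\delta_y(y^*)$. Thus $q^*$ is well defined, and it is linear.

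Suppose $w_p(z_j^*)\le1$, and write $\Psi z_j^*=(y_j^*,q_j^*)$. Then $w_p(y_j^*)\le1$. By (1) and (2), for $(f,q)\in Z_u$,

$$\Big(\sum_j|q_j^*(q)|^p\Big)^{1/p}\le\|(f,q)\|+\|f\|_{(1)}=\|q\|+2\|f\|_{(1)}.$$

The infimum of the right side over admissible $f$ is at most $(1+2\|u\|)\|q\|$. Hence $\Psi$ takes values in $Y^*\oplus_\infty Q^*$ and satisfies (3) with $C=1+2\|u\|$.

Similarly, if $w_p\big((y_j^*,q_j^*)\big)\le1$, then

$$\Big(\sum_j|f(y_j^*)+q_j^*(q)|^p\Big)^{1/p}\le\|f\|_{(1)}+\|q\|.$$

So $\Phi$ satisfies (3) with $C=1$.

The maps $\Phi$ and $\Psi$ are positively homogeneous, and substitution shows that they are mutually inverse. Let $\iota:Y\to Y\oplus_1Q$ be the inclusion. For $(f,q)\in Z_u$ and $y\in Y$,

$$\delta_{(f,q)}\circ\Phi=f\circ\iota^*+\delta_{(0,q)},\qquad
\delta_{(y,q)}\circ\Psi=\delta_{Jy}+\delta_{(f,q)}-f\circ J^*.$$

These functions belong to the respective free lattices, by (2) and by Lemma 1(b) applied to $\iota^*$ and $J^*$. Now apply Lemma 1(b) to $\Phi$ and $\Psi$. ∎

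### Proof of Theorem A

Let $Y$ be the real Gowers–Maurey space [6]. It is infinite-dimensional, separable and reflexive. It contains no unconditional basic sequence, and it is not isomorphic to any of its proper subspaces.

A complemented subspace of a Banach lattice which contains no copy of $c_0$ embeds into an order continuous Banach lattice. Every infinite-dimensional closed subspace of an order continuous Banach lattice contains an unconditional basic sequence. For these two facts see [11, 1.c.6 and 1.c.9]. Consequently,

$$Y\text{ is not isomorphic to a complemented subspace of a Banach lattice.}\tag{4}$$

Since $\mathrm{FBL}[Y]$ is separable, so are all the spaces constructed below.

**Part (1).** Take $Q=H$ and $u=\mathrm{id}_H$. Then $(f,q)\mapsto f$ is an isomorphism of $Z_u$ onto $\mathrm{FBL}[Y]$. By Proposition 2 and (4), we may take

$$E=\mathrm{FBL}[Y],\qquad F=Y\oplus_1\big(\mathrm{FBL}[Y]/\delta(Y)\big).$$

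**Part (2).** A *lifting* of a subspace $M\subset H$ is a linear map $L:M\to\mathrm{FBL}[Y]$ with $\pi L=\mathrm{id}_M$.

Suppose that all finite-dimensional $M\subset H$ had liftings $L_M$ with a common norm bound. The maps $f\mapsto f-L_M\pi f$ would then be uniformly bounded projections of $\pi^{-1}(M)$ onto the reflexive space $\delta(Y)$. Take their pointwise weak limit along an ultrafilter refining the order filter of these subspaces $M$. The limit is a bounded projection of $\mathrm{FBL}[Y]$ onto $\delta(Y)$, contradicting (4).

We can therefore choose finite-dimensional subspaces $Q_n\subset H$ all of whose liftings have norm greater than $4^n$. Put

$$Q=\Big(\bigoplus_{n\ge1} Q_n\Big)_{\ell_2},\qquad u\big((q_n)\big)=\sum_n2^{-n}q_n.$$

Then $\|u\|\le1$. The space $Z_u$ is reflexive, because $J(Y)$ and $Z_u/J(Y)\cong Q$ are.

The subspace $J(Y)$ is not complemented in $Z_u$. Otherwise the surjection $Z_u\to Q$ would have a bounded linear right inverse $q\mapsto(Lq,q)$. Then $2^nL|_{Q_n}$ would be a lifting of $Q_n$, and so $\|L\|>2^n$ for every $n$.

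Suppose now that $U:Z_u\to Y\oplus_1Q$ is a surjective isomorphism. Write $UJ=(A,B)$, where $A:Y\to Y$ and $B:Y\to Q$. Every infinite-dimensional closed subspace of $Q$ contains a copy of $\ell_2$, and $Y$ contains none. Hence $B$ is strictly singular. A strictly singular perturbation of an isomorphic embedding has finite-dimensional kernel and closed range [10, 2.c.10]. Applied to $(A,0)=UJ-(0,B)$, this shows that $A$ has both properties. Let $P$ be a projection of $Y$ onto $\ker A$.

If $A(Y)$ had infinite codimension, we could choose an injective operator $S:\ker A\to Y$ whose range meets $A(Y)$ only in $0$. Then $A+SP$ would map $Y$ isomorphically onto a proper subspace, which is impossible. Thus $A$ is Fredholm, and there is a bounded operator $A'$ with $A'A=\mathrm{id}_Y-P$.

By Hahn–Banach, there is a finite-rank operator $\widetilde P:Z_u\to Y$ with $\widetilde PJ=P$. Then $A'\,\mathrm{pr}_Y\,U+\widetilde P$ is a left inverse of $J$. This makes $J(Y)$ complemented, a contradiction.

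So $E=Z_{\varepsilon u/2}\cong Z_u$ is not isomorphic to $F=Y\oplus_1Q$. Proposition 2 gives the required lattice isomorphism.

**Part (3).** Take $Q=H$. Let $E_n=Z_{\mathrm{id}_H/n}$ for $n\in\mathbb N$, and let $E_\infty=Y\oplus_1H$. Put

$$E=\Big(\bigoplus_{n\in\mathbb N}E_n\Big)_{\ell_1},\qquad
F=\Big(\bigoplus_{n\in\mathbb N\cup\{\infty\}}E_n\Big)_{\ell_1}.$$

Fix $N$. For $N\le m,n\le\infty$, Proposition 2 gives a lattice isomorphism between $\mathrm{FBL}^{(p)}[E_m]$ and $\mathrm{FBL}^{(p)}[E_n]$ such that it and its inverse have norm at most $1+2/N$. Choose a bijection $\mathbb N\to\mathbb N\cup\{\infty\}$ fixing $1,\dots,N-1$. By Lemma 1(c), the free lattices over $E$ and $F$ are $(1+2/N)^2$-lattice isomorphic.

Since $Y$ is complemented in $F$, it remains to show that $\mathrm{id}_Y$ does not factor through $E$. Suppose $\mathrm{id}_Y=BA$ with bounded operators $A:Y\to E$ and $B:E\to Y$. Let $P_N$ be the projection of $E$ onto its first $N$ summands.

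We claim that $\|A-P_NA\|\to0$. Otherwise there are $\eta>0$, vectors $x^k\in A(B_Y)$ and disjoint finite sets $I_k\subset\mathbb N$ with $\sum_{n\in I_k}\|x_n^k\|\ge\eta$. Choose $e_n^*\in B_{E_n^*}$ so that $e_n^*$ norms $x^k_n$ whenever $n\in I_k$. The operator $x\mapsto(e_n^*(x_n))_n$ maps the weakly compact set $A(B_Y)$ onto a subset of $\ell_1$ that is not norm compact. This contradicts Schur's theorem and proves the claim.

Hence $BP_NA$ is invertible for large $N$. So $Y$ is isomorphic to a complemented subspace of $E_1\oplus\dots\oplus E_N\cong\mathrm{FBL}[Y]^N$, contradicting (4). ∎

## 4. The isometric problem for $p>1$

Fix $1<p<\infty$. The Banach spaces $E$ and $F$ constructed in this section will not depend on $p$.

### 4.1. Reduction to maps that preserve the modulus

Let $I$ be a finite set. Give $\Omega_I=I\times[0,1]$ the product of counting measure and Lebesgue measure. Define $\sigma:L_1(\Omega_I)\to\mathbb R^I$ by $(\sigma x)_i=\int_0^1x(i,s)\,ds$. We also regard vectors in $\mathbb R^I$ as functions on $\Omega_I$ that are constant on each interval. For a subspace $V\subset\mathbb R^I$, put

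$$X_r(V)=\{x\in L_r(\Omega_I):\sigma x\in V\},\qquad G(V)=L_1(\Omega_I)/V^\perp.$$

Then $G(V)^*=X_\infty(V)$ isometrically. For a finite family in this dual space,

$$w_p(x_j)=\sup_{\|a\|_{p'}\le1}\Big\|\sum_j a_jx_j\Big\|_\infty=\Big\|\Big(\sum_j|x_j|^p\Big)^{1/p}\Big\|_\infty.\tag{5}$$

Thus $w_p$ depends only on the moduli $|x_j|$.

A *cone over $I$* is a subset of $L_p(\Omega_I)\times\mathbb R^d$, for some $d\ge0$, that is closed under multiplication by nonnegative scalars. The *modulus* of a point $(x,t)$ is the function $|x|$. For maps on cones, *continuous* means sequentially continuous for the weak topologies. An *equivalence* between two cones over $I$ is a positively homogeneous bijection that preserves the modulus and is continuous in both directions.

**Lemma 3.** *If $X_p(V)$ and $X_p(W)$ are equivalent, then $\mathrm{FBL}^{(p)}[G(V)]$ and $\mathrm{FBL}^{(p)}[G(W)]$ are lattice isometric.*

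*Proof.* We first show that every continuous positively homogeneous $f:X_p(V)\to\mathbb R$ restricts to an element of $\mathrm{FBL}^{(p)}[G(V)]$.

Let $\mathcal L$ be the vector lattice of functions on $X_p(V)$ generated by the functionals $x\mapsto\int ax$, where $a\in L_{p'}(\Omega_I)\subset L_1(\Omega_I)$. At any two points, $f$ agrees with some member of $\mathcal L$. For linearly independent points, a linear functional suffices. For points on one line through $0$, use $\alpha\ell^++\beta\ell^-$, where $\ell$ is a functional that is nonzero on that line.

The unit ball of $X_p(V)$ is weakly compact and metrizable, so $f$ is weakly continuous on it. By the lattice Stone–Weierstrass theorem (see [3, Section 4]) and homogeneity, for each $\eta>0$ there is $g\in\mathcal L$ with $|f(x)-g(x)|\le\eta\|x\|_p$ for all $x\in X_p(V)$. For $x_j\in X_\infty(V)$, (5) gives

$$\sum_j|(f-g)(x_j)|^p\le\eta^p\int_{\Omega_I}\sum_j|x_j|^p\le\eta^p\,|I|\,w_p(x_j)^p.$$

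So $\|f-g\|_{(p)}\le\eta|I|^{1/p}$. The restriction of $g$ is a lattice-linear combination of generators, and the first assertion follows.

An equivalence $\Phi:X_p(V)\to X_p(W)$ restricts to a bijection $X_\infty(V)\to X_\infty(W)$, which preserves $w_p$ by (5). For $a\in L_{p'}(\Omega_I)$, the function $x\mapsto\int a\,\Phi(x)$ belongs to $\mathrm{FBL}^{(p)}[G(V)]$ by the first assertion. The classes of such $a$ are dense in $G(W)$. Hence Lemma 1(b) applies to $\Phi$ with $C=1$. By symmetry it also applies to $\Phi^{-1}$. ∎

### 4.2. Pitman's transformation

A *gauge* on a cone $K$ is a continuous positively homogeneous function $\lambda:K\to[0,\infty)$. It defines a new cone

$$K[\lambda]=\{(z,t)\in K\times\mathbb R:\ |t|\le\lambda(z)\}.$$

If two gauges $\lambda$ and $\tilde\lambda$ have the same zero set, then

$$(z,t)\longmapsto\big(z,\ t\,\tilde\lambda(z)/\lambda(z)\big)\tag{6}$$

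is an equivalence of $K[\lambda]$ onto $K[\tilde\lambda]$. Here the last coordinate is taken to be $0$ when $\lambda(z)=0$. The map is continuous at such points because its last coordinate is bounded in absolute value by $\tilde\lambda(z)$. The inverse has the same form.

The next lemma is a version of Pitman's transformation [14] and its inversion formula (see [2]). We include a proof. Let

$$\mathcal D=\Big\{d\in L_p[0,1]:\int_0^sd\ge0\text{ for all }s\Big\},\qquad\lambda_0(d)=\int_0^1d.$$

**Lemma 4.** *There is an equivalence $L_p[0,1]\to\mathcal D[\lambda_0]$ whose last coordinate is $x\mapsto\int_0^1x$.*

*Proof.* For $x\in L_p[0,1]$, put

$$P(s)=\int_0^sx,\qquad k(s)=-\min_{[0,s]}P,\qquad R=P+k,\qquad D=P+2k.$$

Then $k,R\ge0$, and $0\le k(s')-k(s)\le\int_s^{s'}|x|$ for $s<s'$. So all four functions are absolutely continuous. The function $k$ is locally constant on the open set $\{R>0\}$, while $R'=0$ almost everywhere on $\{R=0\}$. Hence $R'k'=0$ almost everywhere. Since $D=R+k$ and $P=R-k$, we obtain

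$$|D'|=|x|\ \text{ a.e.},\qquad D\ge|P|.$$

Therefore $x\mapsto(d,t)=(D',P(1))$ is a positively homogeneous map into $\mathcal D[\lambda_0]$ that preserves the modulus.

*Injectivity.* Put $a=(D(1)-t)/2$, so that $a=k(1)$. We claim that

$$k(s)=\min\Big\{a,\ \min_{[s,1]}D\Big\}.\tag{7}$$

The inequality $\le$ holds because $k$ is nondecreasing and $D\ge k$. Equality is clear if $k(s)=a$. Otherwise let $r$ be the last point with $k(r)=k(s)$. Then $k$ is not locally constant at $r$, so $R(r)=0$ and $D(r)=k(s)$. This proves (7). Hence $(d,t)$ determines $P=D-2k$.

*Surjectivity.* Given $(d,t)\in\mathcal D[\lambda_0]$, put $D(s)=\int_0^sd$ and $a=(D(1)-t)/2\in[0,D(1)]$. Define $k$ by (7), and let $P=D-2k$. Then $k(0)=0$, $k(1)=a$, and $0\le k(s')-k(s)\le\int_s^{s'}|d|$ for $s<s'$. So $P$ is the primitive of an $L_p$ function, with $P(0)=0$ and $P(1)=t$. It remains to check that $\min_{[0,s]}P=-k(s)$.

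For $r\le s$ we have $P(r)\ge-k(r)\ge-k(s)$. Now let $r$ be the first point with $k(r)=k(s)$. If $r=0$, then $P(r)=0=-k(s)$. If $r>0$, then $k(r')<k(r)$ for all $r'<r$, and (7) forces $k(r')=\min_{[r',r]}D$. Letting $r'\uparrow r$ gives $k(r)=D(r)$. So again $P(r)=-k(s)$.

*Continuity.* Since $1<p<\infty$, a sequence in $L_p[0,1]$ converges weakly if and only if it is bounded and its primitives converge uniformly. Both maps preserve the $L_p$ norm. The formulas $P\mapsto(D,P(1))$ and $(D,t)\mapsto P$ are continuous for uniform convergence. ∎

### 4.3. Series and parallel connections

A *network* is a pair $(X,\omega)$, where $X$ is a cone and $\omega:X\to\mathbb R$ is a function. It has *model* $(K,\lambda)$ if there is an equivalence $X\to K[\lambda]$ whose last coordinate is $\omega$.

Two networks are *similar* if they have models $(K,\lambda)$ and $(K,\tilde\lambda)$, with the same $K$, whose gauges have the same zero set. By (6), similar networks have equivalent cones.

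By Lemma 4, the network $(L_p[0,1],\,b\int_0^1)$ has model $(\mathcal D,b\lambda_0)$ for each $b>0$. Any two of these networks are therefore similar.

Let $(X_1,\omega_1)$ and $(X_2,\omega_2)$ be networks over disjoint index sets. We regard $X_1\times X_2$ as a cone over the union of these sets.

* The *series connection* has cone $X_1\times X_2$.
* The *parallel connection* has cone $\{(x_1,x_2):\omega_1(x_1)=\omega_2(x_2)\}$.

In both cases the new function is $(\omega_1(x_1)+\omega_2(x_2))/2$.

**Lemma 5.** *If each of two networks is replaced by a similar one, then the new series connection is similar to the old one. The same holds for parallel connections.*

*Proof.* Let $(X_i,\omega_i)$ have model $(K_i,\lambda_i)$. Let its replacement have model $(K_i,\tilde\lambda_i)$, where $\lambda_i$ and $\tilde\lambda_i$ have the same zero set. On $K=K_1\times K_2$, put

$$m=\min(\lambda_1,\lambda_2),\qquad S=\lambda_1+\lambda_2,$$

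and define $\tilde m$ and $\tilde S$ in the same way. Then $m$ and $\tilde m$ have the same zero set, and so do $S$ and $\tilde S$.

The two parallel connections have models $(K,m)$ and $(K,\tilde m)$, so they are similar.

The cone of the series connection is equivalent to

$$\{(z,t_1,t_2):z\in K,\ |t_1|\le\lambda_1,\ |t_2|\le\lambda_2\}.$$

Put $t=t_1+t_2\in[-S,S]$. For fixed $(z,t)$, the variable $t_1$ ranges over the interval

$$\big[\max(-\lambda_1,t-\lambda_2),\ \min(\lambda_1,t+\lambda_2)\big].$$

Its half-length is $h=\min\{m,(S-|t|)/2\}$. Subtracting the midpoint from $t_1$ gives an equivalence with $(K[S])[h]$.

The gauge $h$ has the same zero set as $\min\{m,S-|t|\}$. So (6) gives a further equivalence, which leaves $z$ and $t$ unchanged, onto

$$\{(z,t,\tau):\ |\tau|\le m(z),\ \ |t|\le S(z)-|\tau|\}.$$

Thus the series connection has model $\big(K[m],\,(S-|\tau|)/2\big)$. Since $|\tau|\le m\le S/2$, this gauge vanishes exactly where $S(z)=0$.

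Likewise, the new series connection has a model on $K[\tilde m]$ whose gauge vanishes exactly where $\tilde S(z)=0$. Identify $K[m]$ with $K[\tilde m]$ by (6). This leaves $z$ unchanged, so the two gauges have the same zero set. ∎

### 4.4. Proof of Theorem B

Let $I_n=\{-1,1\}^{2n}$. For $v\in\mathbb R^{I_n}$ and a word $s$ of length at most $2n$, let $\bar v(s)$ be the average of $v$ over the elements of $I_n$ that begin with $s$. Define

$$V_n=\{v:\ \bar v(s,1)=\bar v(s,-1)\text{ for every word }s\text{ of even length less than }2n\}.$$

For $c\in(0,\infty)^{I_n}$, write $cV_n=\{(c_iv_i)_i:v\in V_n\}$. Subspaces of $\mathbb R^{I_n}$ carry the supremum norm.

**Step 1: $X_p(cV_n)$ is equivalent to $X_p(V_n)$.** Attach the network $(L_p[0,1],\,c_i^{-1}\int_0^1)$ to each $i\in I_n$. Proceed backwards to shorter words. Attach to $s$ the connection of the networks at $(s,1)$ and $(s,-1)$, in parallel if $s$ has even length and in series otherwise.

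The function of the network at $s$ is $\bar v(s)$, where $v_i=c_i^{-1}(\sigma x)_i$. Hence the cone at the empty word is $X_p(cV_n)$. By Lemma 5 and induction, the networks obtained from $c$ and from $(1,\dots,1)$ are similar. This proves Step 1.

**Step 2: the spaces.** Choose $J_n\subset I_n$ such that the restriction map $V_n\to\mathbb R^{J_n}$ is bijective. Put $c_i=1$ for $i\in J_n$. For $i\notin J_n$, take $c_i>0$ so small that $c_i|v_i|\le\max_{j\in J_n}|v_j|$ for all $v\in V_n$. Then $W_n=cV_n$ is isometric to $\ell_\infty^{J_n}$. Define

$$E=\Big(\bigoplus_{n\ge1}G(W_n)\Big)_{\ell_1},\qquad F=\Big(\bigoplus_{n\ge1}G(V_n)\Big)_{\ell_1}.$$

By Step 1, Lemma 3 and Lemma 1(c), the lattices $\mathrm{FBL}^{(p)}[E]$ and $\mathrm{FBL}^{(p)}[F]$ are lattice isometric.

**Step 3: $E$ is isomorphic to $L_1[0,1]$.** Let $L_1^0$ be the space of functions in $L_1[0,1]$ with integral zero. The map

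$$x+W_n^\perp\longmapsto(\sigma x+W_n^\perp,\ x-\sigma x)$$

is an isomorphism of $G(W_n)$ onto $(\ell_1^{I_n}/W_n^\perp)\oplus_1\ell_1^{I_n}(L_1^0)$. It has norm at most $3$, and its inverse has norm at most $1$. Moreover, $\ell_1^{I_n}/W_n^\perp=W_n^*$ is isometric to $\ell_1^{J_n}$. The set $J_n$ is nonempty because $V_n$ contains the constants. Therefore

$$E\cong\ell_1\oplus_1\ell_1(L_1^0)\cong\ell_1(\mathbb R\oplus_1L_1^0)\cong\ell_1(L_1[0,1])\cong L_1[0,1].$$

**Step 4: $F$ is not isomorphic to a complemented subspace of $L_1[0,1]$.** Otherwise $F^*$ is isomorphic to a complemented subspace of $L_\infty[0,1]$, and so it is $C$-injective for some $C$. The map $\sigma$ is a contractive projection of $X_\infty(V_n)$ onto $V_n$. Thus each $V_n$ is $1$-complemented in $F^*$, and is itself $C$-injective. In particular, there is a projection of $\ell_\infty^{I_n}$ onto $V_n$ of norm at most $C$.

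We show that every such projection has norm at least $n/3$. The poor complementation of alternate Haar levels is known, and was used for diamond graphs by Dilworth, Kutzarova and Ostrovskii [4, Section 6]. We give the standard averaging argument.

The space $V_n$ is spanned by the characters $\prod_{k\in A}s_k$ of the group $I_n$ for which $\max A$ is even, where $\max\varnothing=0$. Averaging a projection onto $V_n$ over all translations does not increase its norm. The average is a projection onto $V_n$ that commutes with translations, so it is diagonal in the basis of characters. It therefore equals

$$\mathbb E_0+\sum_{k=1}^n(\mathbb E_{2k}-\mathbb E_{2k-1})=\sum_{k=0}^{2n}(-1)^k\,\mathbb E_k,$$

where $\mathbb E_k$ is the conditional expectation given the first $k$ coordinates, for the uniform probability on $I_n$.

This operator followed by evaluation at $(1,\dots,1)$ is integration against

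$$\kappa=\sum_{k=0}^{2n}(-2)^k\,\mathbf 1_{\{s_1=\dots=s_k=1\}}.$$

For $0\le j<2n$, the event that the first $-1$ occurs in position $j+1$ has probability $2^{-j-1}$. On that event,

$$|\kappa|=\frac{|1-(-2)^{j+1}|}{3}\ge\frac{2^j}{3}.$$

Hence $C\ge\mathbb E|\kappa|\ge n/3$ for every $n$, which is impossible. ∎

## 5. Rigidity: proof of Theorem C

We may assume $E\ne\{0\}$. Let $\Phi:F^*\to E^*$ be the symbol of $T$. By Lemma 1(a), applied to $T$ and $T^{-1}$, it is a bijection that preserves $w_p$.

**Step 1: a domination principle.** Give $\mathbb R^{F^*}$ the product topology. Let $\mathcal A$ and $\mathcal B$ be the sets of functions of the forms

$$y^*\mapsto\int_{B_{E^{**}}}|\xi(\Phi y^*)|^p\,d\mu(\xi)\qquad\text{and}\qquad
y^*\mapsto\int_{B_{F^{**}}}|\zeta(y^*)|^p\,d\nu(\zeta),$$

respectively. Here $\mu$ and $\nu$ range over the Radon probability measures on the weak\* compact balls. Both sets are compact and convex.

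For a finite family $(y_j^*)$ and scalars $c_j\ge0$, Goldstine's theorem gives

$$\max_{\alpha\in\mathcal A}\sum_jc_j\alpha(y_j^*)
=w_p\big(c_j^{1/p}\Phi y_j^*\big)^p
=w_p\big(c_j^{1/p}y_j^*\big)^p
=\max_{\beta\in\mathcal B}\sum_jc_j\beta(y_j^*).\tag{8}$$

It follows that every $\alpha\in\mathcal A$ is pointwise dominated by a member of $\mathcal B$. Otherwise we could strictly separate $\alpha$ from the closed convex set $\mathcal B-[0,\infty)^{F^*}$. The separating functional is a finite linear combination of evaluations. Its coefficients are nonnegative, because it is bounded above on that set. This contradicts (8). In the same way, every member of $\mathcal B$ is dominated by a member of $\mathcal A$.

**Step 2: extreme points give seminorms.** Let $e\in E$ be extreme in $B_{E^{**}}$. Put $\varphi=T\delta_e$, so that $\varphi(y^*)=(\Phi y^*)(e)$. Since $|\varphi|^p\in\mathcal A$, Step 1 gives measures $\nu$ and $\mu$ with

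$$|\varphi(y^*)|^p\le\int|\zeta(y^*)|^p\,d\nu(\zeta)\le\int|\xi(\Phi y^*)|^p\,d\mu(\xi)\qquad(y^*\in F^*).\tag{9}$$

As $\Phi$ is onto, $|x^*(e)|^p\le\int|\xi(x^*)|^p\,d\mu(\xi)$ for all $x^*\in E^*$. By Hahn–Banach, there is $g\in L_{p'}(\mu)$ with $\|g\|_{p'}\le1$ and

$$x^*(e)=\int g(\xi)\,\xi(x^*)\,d\mu(\xi)\qquad(x^*\in E^*).$$

Then $1=\|e\|\le\|g\|_1\le\|g\|_{p'}\le1$. Since $p'>1$, this forces $|g|=1$ almost everywhere.

So $e$ is the barycentre of the image of $\mu$ under $\xi\mapsto g(\xi)\xi$. By Bauer's theorem, the only Radon probability measure representing an extreme point is the point mass. Hence $\mu$ is concentrated on $\{e,-e\}$. The two ends of (9) are therefore equal. The middle term now shows that $|\varphi|$ is a seminorm on $F^*$.

**Step 3: linearity.** The function $\varphi$ is norm continuous, and it takes both signs because $\Phi$ is onto. Its zero set $N$ is a closed subspace by Step 2, and $F^*\setminus N$ is disconnected. The complement of a subspace of codimension at least two is connected, so $N$ is a hyperplane.

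Consequently $|\varphi|=|\ell|$ for a linear functional $\ell$ with kernel $N$. The function $\varphi$ has constant and opposite signs on the two open half-spaces. Thus $\varphi=\ell$ or $\varphi=-\ell$. Since $\varphi$ is weak\* continuous on bounded sets, the Krein–Šmulian theorem gives $\varphi\in\delta(F)$.

Such points $e$ span a dense subspace of $E$, so $T\delta(E)\subset\delta(F)$. Define a linear isometry $U:E\to F$ by $T\delta_x=\delta_{Ux}$. Then $U^*=\Phi$ is injective, so $U$ has dense range and is onto. Finally, $Tf=f\circ U^*$ by Lemma 1(a).

**Step 4: the two special cases.** If $E$ has the Radon–Nikodým property, then $B_E$ is the closed convex hull of its strongly exposed points [13]. Suppose that a norm-one functional $x^*$ strongly exposes $e$. By Goldstine's theorem, $e$ is the only point of $B_{E^{**}}$ at which $x^*$ equals $1$. So $e$ is extreme in $B_{E^{**}}$.

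If $E^*$ is smooth, take any unit vector $e\in E$ and a norm-one $x^*$ with $x^*(e)=1$. By smoothness, $e$ is again the only point of $B_{E^{**}}$ at which $x^*$ equals $1$, so it is extreme in $B_{E^{**}}$. ∎
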